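\documentclass[fleqn,preprint,3p,a4paper]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\cl}{{\rm cl}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\ua}{\mathord{\uparrow}}
\newcommand{\res}{\mathord{\upharpoonright}}

\begin{document}

\begin{frontmatter}

\title{On de Groot's problems: every \v{C}ech-complete space is subcompact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every \v{C}ech-complete space is subcompact, which solves a problem going back to de Groot (1963). More generally, every $G_\delta$ subspace of a core compact well-filtered space, and every partition-complete space, has a base in which all filtered families have cluster points. The extension to core compact well-filtered spaces uses the method of Xu, Shen, Xi and Zhao, in which a decreasing way-below sequence of open sets takes the place of a compact set. We order such sequences lexicographically and construct a base in which every filtered family selects one of them. We also give a negative answer to the companion problem, whether subcompactness is inherited by $G_\delta$ subspaces. In fact, a regular space $X$ is a $G_\delta$ subspace of a subcompact space iff it is domain representable iff $X\times 2^\kappa$ is subcompact for some cardinal $\kappa$. Consequently, subcompactness is not preserved by closed $G_\delta$ subspaces, by retracts or by open perfect mappings.
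\end{abstract}

\end{frontmatter}

\section{Introduction}

Complete metric spaces and locally compact Hausdorff spaces both satisfy the Baire category theorem. Two classical notions cover both cases. One is \v{C}ech-completeness, the property of being a $G_\delta$ subspace of a compact Hausdorff space. The other is subcompactness, introduced by de Groot \cite{deGroot} in 1963, which asks for a base in which every regular filter base has nonempty intersection. For metrizable spaces each of them is equivalent to complete metrizability. Subcompactness is preserved by arbitrary products, so it does not imply \v{C}ech-completeness. Two problems go back to de Groot's work (see \cite{BL-survey, FTY, vMT}). The first asks whether every \v{C}ech-complete space is subcompact. The second asks whether every $G_\delta$ subspace of a subcompact space is subcompact.

Several partial answers are known. Fleissner, Tkachuk and Yengulalp \cite{FTY} proved that regular scattered spaces and dense $G_\delta$ subspaces of Cantor cubes are subcompact. They pointed out that the first problem was open even for the complement of a countable set in a compact Hausdorff space. A \v{C}ech-complete space is known to be subcompact if it has a dense $\sigma$-compact subspace (van Mill and Tkachuk \cite{vMT}), if it is a generalized ordered space (Fleissner and Yengulalp \cite{FY}), or if it is monotonically normal (\"Onal and Vural \cite{OV-mn}). Bennett and Lutzer \cite{BL-2006, BL-2008} showed that \v{C}ech-complete spaces, and indeed all $G_\delta$ subspaces of subcompact spaces, are maximal point spaces of domains. That property is strictly weaker than subcompactness \cite{FY}. To the best of our knowledge, both problems have remained open in general.

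We treat the first problem in the wider setting of non-Hausdorff topology. To prove that core compact well-filtered spaces are sober, a result also obtained in \cite{LWX}, Xu, Shen, Xi and Zhao \cite{XSXZ} used sequences $\cdots\ll V_2\ll V_1\ll V_0$ of open sets as substitutes for compact sets. By a minimal closed set argument in the manner of Rudin's Lemma, a filtered family of closed sets which all meet every $V_n$ has a common point in $\bigcap_n V_n$. For a $G_\delta$ subspace $X=\bigcap_n G_n$ we can require $V_n\subseteq G_n$, and then this point belongs to $X$.

The difficulty is that an arbitrary filtered family of basic open sets comes with no such sequence. We attach a sequence to each point of $X$, order the sequences lexicographically, and keep only those open sets on which the initial segments of each length attain a maximum. Along a filtered family these maxima stabilize, and their limit is the sequence we need. The main new step, Lemma \ref{base}, is that these open sets form a base. It follows that every regular $G_\delta$ subspace of a core compact well-filtered space is subcompact. In particular, the first problem has a positive answer. The same base works for the partition-complete spaces studied in \cite{Michael, TW}.

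The second problem has a negative answer. We prove the converse of the theorem of Bennett and Lutzer: every regular domain representable space is a closed $G_\delta$ subspace of a subcompact space. We also prove that its product with a suitable Cantor cube is subcompact. A space of the kind constructed by Debs \cite{Debs} and by Fleissner and Yengulalp \cite{FY} then yields the counterexample. All results are theorems of ZFC.

\section{Preliminary}

This section fixes the terminology and states the known results that we use. Our general references are \cite{Engelking, redbook}. Regular spaces are assumed to be $T_1$, and bases consist of nonempty open sets. The set of open subsets of a space $X$ is denoted by $\mathcal O(X)$.

A \emph{filtered family} is a nonempty family $\mathcal F$ of nonempty sets such that the intersection of any two members contains a member. A \emph{cluster point} of a filtered family $\mathcal F$ in a space is a point of $\bigcap_{F\in\mathcal F}\overline F$. A filtered family $\mathcal F$ of open sets is a \emph{regular filter base} if for all $U,V\in\mathcal F$ there is $W\in\mathcal F$ with $\overline W\subseteq U\cap V$. The cluster points of a regular filter base are exactly the points of its intersection.

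\begin{definition}[\cite{deGroot}]
A regular space $X$ is \emph{subcompact} if it has a base $\mathcal B$ such that $\bigcap\mathcal F\neq\emptyset$ for every regular filter base $\mathcal F\subseteq\mathcal B$.
\end{definition}

A space is \emph{\v{C}ech-complete} if it is homeomorphic to a $G_\delta$ subspace of a compact Hausdorff space.

Let $Z$ be a $T_0$ space. For $A\subseteq Z$, let $\ua A$ be the intersection of all open sets containing $A$. The set $A$ is \emph{saturated} if $A=\ua A$. If $A$ is compact, then so is $\ua A$. The space $Z$ is \emph{well-filtered} if every closed set that meets all members of a filtered family of compact saturated sets also meets their intersection. For $U,V\in\mathcal O(Z)$, we write $V\ll U$ if every open cover of $U$ has a finite subfamily covering $V$. This implies $V\subseteq U$. The space $Z$ is \emph{core compact} if for $x\in U\in\mathcal O(Z)$ there is always $V\in\mathcal O(Z)$ with $x\in V\ll U$.

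A \emph{domain} is a continuous dcpo $P$. We denote its way-below relation by $\ll_P$ and its Scott space by $\Sigma P$. The relation $\ll_P$ has the interpolation property, and the nonempty sets of the form $\{x : p\ll_P x\}$ form a base of $\Sigma P$. Compact Hausdorff spaces and Scott spaces of domains are locally compact and sober, hence core compact and well-filtered \cite{redbook}. A space is \emph{domain representable} if it is homeomorphic to the subspace $\Max(P)$ of maximal points of $\Sigma P$ for some domain $P$.

The following results are needed only for the converse implications in Theorem \ref{characterization}.

\begin{theorem}\label{known}
\begin{enumerate}[\rm (1)]
\item \emph{(\cite{BL-2008})} Every subcompact space is domain representable.
\item \emph{(\cite{BL-2006})} Every $G_\delta$ subspace of a domain representable space is domain representable.
\item \emph{(\cite{OV-retract})} Every retract of a regular domain representable space is domain representable.
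\end{enumerate}
\end{theorem}

For a well-ordered set $W$ and $n\leq\omega$, we give $W^n$ the lexicographic order: $a<b$ iff $a(i)<b(i)$ at the first index $i$ where $a$ and $b$ differ. For finite $n$ this is a well-order. The restriction of a sequence $a$ to its first $n$ terms is denoted by $a\res n$. Note that $a\leq b$ implies $a\res n\leq b\res n$, and that $a\res n<b\res n$ implies $a<b$.

\section{Decreasing $\ll$-sequences and complete rankings}

In this section, we arrange the decreasing $\ll$-sequences around the points of a $G_\delta$ subspace into one ordered structure.

The first lemma is a reformulation of Claims 3 and 4 in the proof, given in \cite[Section 6]{XSXZ}, that core compact spaces are well-filtered determined. We include the argument in the form we need. For compact Hausdorff spaces the lemma is elementary, because there $V\ll U$ means $\overline V\subseteq U$.

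\begin{lemma}\label{sequence}
Let $Z$ be a well-filtered space and $(V_n)_{n<\omega}$ a sequence of open sets with $V_{n+1}\ll V_n$ for all $n$. If $\mathcal C$ is a filtered family of closed sets, each of which meets every $V_n$, then $\bigcap\mathcal C\cap\bigcap_{n}V_n\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the family of all closed sets that meet every $V_n$. Then $\bigcap\mathcal D\in\mathcal M$ for every filtered family $\mathcal D\subseteq\mathcal M$. Indeed, if $\bigcap\mathcal D$ misses $V_n$, then $\{Z\setminus D : D\in\mathcal D\}$ is a directed open cover of $V_n$. So some $D\in\mathcal D$ misses $V_{n+1}$, a contradiction.

Hence $\bigcap\mathcal C\in\mathcal M$, and by Zorn's Lemma $\bigcap\mathcal C$ contains a minimal member $E$ of $\mathcal M$. Choose $e_n\in E\cap V_n$ for each $n$, and put $H_n=\{e_m : m\geq n\}$. If an open set $U$ meets $E$, then by minimality $E\setminus U$ misses some $V_k$, and so $e_m\in U$ for all $m\geq k$. It follows that every $H_n$ is compact. The sets $\ua H_n$ thus form a filtered family of compact saturated sets, all meeting $E$. Since $Z$ is well-filtered, $E$ meets $\bigcap_n\ua H_n$. Finally, $\ua H_n\subseteq V_n$ for all $n$.
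\end{proof}

\begin{definition}\label{ranking}
A \emph{ranking} of a space $X$ is a mapping $\rho : X\longrightarrow W^\omega$, where $W$ is a well-ordered set, such that
$$L(s)=\{x\in X : \rho(x)\res n\leq s\}$$
is open for all $n<\omega$ and $s\in W^n$. We write $\rho_n(x)$ for $\rho(x)\res n$. The ranking is \emph{complete} if a filtered family of subsets of $X$ has a cluster point in $X$ whenever it contains, for each $n$, a set on which $\rho_n$ is constant.
\end{definition}

\begin{theorem}\label{Gdelta-ranking}
Every $G_\delta$ subspace of a core compact well-filtered space has a complete ranking.
\end{theorem}

\begin{proof}
Let $Z$ be core compact and well-filtered, and let $X=\bigcap_{n<\omega}G_n$ with $G_n\in\mathcal O(Z)$. Fix a well-order on $W=\mathcal O(Z)$. For $x\in X$, put $V_{-1}(x)=Z$, and recursively let $V_n(x)$ be the least $V\in W$ such that
$$x\in V\ll V_{n-1}(x)\cap G_n.$$
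Such a set exists by core compactness. Define $\rho(x)=(V_n(x))_{n<\omega}$.

{Claim 1:} $\rho$ is a ranking.

It suffices to show that $\rho_n(y)\leq\rho_n(x)$ for all $x\in X$ and $y\in X\cap V_{n-1}(x)$. Suppose that $\rho_n(y)$ and $\rho_n(x)$ first differ at $i<n$. Then $V_{i-1}(y)=V_{i-1}(x)$ and $y\in V_{n-1}(x)\subseteq V_i(x)$. So $V_i(x)$ is one of the sets among which $V_i(y)$ was chosen to be least. Therefore $V_i(y)$ precedes $V_i(x)$ in $W$, and $\rho_n(y)<\rho_n(x)$.

{Claim 2:} $\rho$ is complete.

Let $\mathcal F$ be a filtered family of subsets of $X$, and suppose that $\rho_{n+1}$ is constant on $F_n\in\mathcal F$ for each $n$. Any two of the sets $F_n$ meet, so the constant values are the initial segments of a single sequence $(V_n)_{n<\omega}$. By the definition of $\rho$, we have $V_{n+1}\ll V_n$ and $F_n\subseteq V_n\subseteq G_n$. Each $F\in\mathcal F$ meets $F_n$, and hence meets $V_n$. By Lemma \ref{sequence} there is a point
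$$z\in\bigcap_{F\in\mathcal F}\cl_Z F\cap\bigcap_{n}V_n.$$
Then $z\in\bigcap_n G_n=X$, and $z$ is a cluster point of $\mathcal F$ in $X$.
\end{proof}

Core compact well-filtered spaces are locally compact and sober \cite{LWX, XSXZ}. So the spaces in Theorem \ref{Gdelta-ranking} are the LCS-complete spaces of \cite{dBGJL}.

Complete rankings are an ordered form of the complete exhaustive sieves of Michael \cite{Michael}, and this gives a second source of examples. A cover $\mathcal U$ of $X$, not necessarily open, is \emph{exhaustive} if for every nonempty $S\subseteq X$ there is $U\in\mathcal U$ such that $U\cap S$ is nonempty and open in $S$. A sequence $(\mathcal U_n)_{n<\omega}$ of covers is \emph{complete} if a filtered family has a cluster point whenever it contains, for each $n$, a subset of a member of $\mathcal U_n$. A space with a complete sequence of exhaustive covers is called \emph{partition-complete} (cf. \cite{Michael, TW}). For instance, a scattered space is partition-complete, since its cover by singletons is exhaustive.

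\begin{proposition}\label{partition}
Every partition-complete space has a complete ranking.
\end{proposition}

\begin{proof}
Let $(\mathcal U_n)_{n<\omega}$ be a complete sequence of exhaustive covers of $X$. For each $n$ we choose sets $U^n_\alpha\in\mathcal U_n$ by transfinite recursion. Put $O^n_\alpha=\bigcup_{\beta<\alpha}U^n_\beta$. As long as $O^n_\alpha\neq X$, choose $U^n_\alpha$ so that $U^n_\alpha\setminus O^n_\alpha$ is nonempty and open in $X\setminus O^n_\alpha$. By induction, every $O^n_\alpha$ is open in $X$.

Let $\rho(x)(n)$ be the least $\alpha$ with $x\in U^n_\alpha$. For every $y$ in the open neighborhood $\bigcap_{i<n}O^i_{\rho(x)(i)+1}$ of $x$ we have $\rho(y)(i)\leq\rho(x)(i)$ for all $i<n$, and hence $\rho_n(y)\leq\rho_n(x)$. Thus $\rho$ is a ranking. It is complete because a nonempty set on which $\rho_{n+1}$ is constant is contained in a member of $\mathcal U_n$.
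\end{proof}

\section{Topped open sets and \v{C}ech-complete spaces}

In this section, we turn a complete ranking into a base and solve the first problem.

\begin{definition}\label{topped}
Let $\rho$ be a ranking of $X$. A nonempty open set $B\subseteq X$ is called \emph{topped} if $\rho_n(B)$ has a greatest element for every $n<\omega$. This element is denoted by $m_n(B)$, and the family of all topped open sets is denoted by $\mathcal B_\rho$.
\end{definition}

For a topped set $B$ we have $m_{n+1}(B)\res n=m_n(B)$, since restriction is order-preserving. If $B'\subseteq B$ are both topped, then $m_n(B')\leq m_n(B)$. We do not require $\rho(B)$ itself to have a greatest element, and the next proof depends on this freedom.

\begin{lemma}\label{base}
For every ranking $\rho$ of a space $X$, the family $\mathcal B_\rho$ is a base of $X$.
\end{lemma}

\begin{proof}
Let $x\in U\in\mathcal O(X)$. We define points $y_j\in U$ and integers $k_0<k_1<\cdots$, starting with $y_0=x$ and $k_0=0$. Given $y_j$ and $k_j$, put $s_j=\rho(y_j)\res k_j$. If there is a point $y\in U$ with
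$$\rho(y)\res k_j=s_j\quad\mbox{and}\quad\rho(y)>\rho(y_j),$$
let $y_{j+1}$ be such a point. In that case let $k_{j+1}=d+1$, where $d\geq k_j$ is the first index at which $\rho(y_j)$ and $\rho(y_{j+1})$ differ. If there is no such point, we stop.

{Case 1:} The construction stops at $j$.

Let $B=U\cap L(s_j)$. This set is open and contains $y_j$. It also contains $x$, because $\rho(x)\leq\rho(y_j)$. Let $z\in B$. If $\rho(z)\res k_j<s_j$, then $\rho(z)<\rho(y_j)$. If $\rho(z)\res k_j=s_j$, then $\rho(z)\leq\rho(y_j)$, since the construction has stopped. Hence $\rho_n(y_j)$ is the greatest element of $\rho_n(B)$ for every $n$.

{Case 2:} The construction does not stop.

Each $s_{j+1}$ properly extends $s_j$, so there is $c\in W^\omega$ with $c\res k_j=s_j$ for all $j$. Put $t_j=\rho(y_j)\res k_{j+1}$. By the choice of $k_{j+1}$, we have $t_j<s_{j+1}=c\res k_{j+1}$. Let
$$B=U\cap\bigcup_{j<\omega}L(t_j).$$
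Then $B$ is open and contains every $y_j$, in particular $x$. If $z\in B$, then $\rho(z)\res k_{j+1}\leq t_j<c\res k_{j+1}$ for some $j$. So $\rho(z)<c$, and therefore $\rho_n(z)\leq c\res n$ for all $n$. On the other hand, $\rho_n(y_j)=c\res n$ as soon as $k_j\geq n$. Hence $c\res n$ is the greatest element of $\rho_n(B)$ for every $n$.

In both cases $B\in\mathcal B_\rho$ and $x\in B\subseteq U$.
\end{proof}

\begin{lemma}\label{branch}
Let $\rho$ be a ranking of $X$ and $\mathcal F\subseteq\mathcal B_\rho$ a filtered family. Then there is $c\in W^\omega$ such that $c\res n\in\rho_n(B)$ for all $B\in\mathcal F$ and $n<\omega$.
\end{lemma}

\begin{proof}
Since $W^n$ is well-ordered, the set $\{m_n(B) : B\in\mathcal F\}$ has a least element $c_n$. Choose $B_n\in\mathcal F$ with $m_n(B_n)=c_n$. By monotonicity, $m_n(B')=c_n$ for every $B'\in\mathcal F$ contained in $B_n$.

Taking $B'\in\mathcal F$ with $B'\subseteq B_n\cap B_{n+1}$, we get
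$$c_{n+1}\res n=m_{n+1}(B')\res n=m_n(B')=c_n.$$
So there is $c\in W^\omega$ with $c\res n=c_n$ for all $n$. Given $B\in\mathcal F$ and $n<\omega$, take $B'\in\mathcal F$ with $B'\subseteq B\cap B_n$. Then $c\res n=m_n(B')\in\rho_n(B')\subseteq\rho_n(B)$.
\end{proof}

\begin{theorem}\label{cluster}
If a space $X$ has a complete ranking, then $X$ has a base in which every filtered family has a cluster point.
\end{theorem}

\begin{proof}
Let $\rho$ be a complete ranking. By Lemma \ref{base}, $\mathcal B_\rho$ is a base. Let $\mathcal F\subseteq\mathcal B_\rho$ be filtered, let $c$ be given by Lemma \ref{branch}, and put $Y_n=\{x\in X : \rho_n(x)=c\res n\}$. The sets $Y_n$ decrease, and each of them meets every member of $\mathcal F$. Hence
$$\mathcal G=\{B\cap Y_n : B\in\mathcal F,\ n<\omega\}$$
is a filtered family. Since $\rho_n$ is constant on $B\cap Y_n$ and $\rho$ is complete, $\mathcal G$ has a cluster point. This point is also a cluster point of $\mathcal F$.
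\end{proof}

Combining Theorem \ref{Gdelta-ranking}, Proposition \ref{partition} and Theorem \ref{cluster}, we obtain the main result.

\begin{theorem}\label{main}
Let $X$ be a $G_\delta$ subspace of a core compact well-filtered space, or a partition-complete space. Then $X$ has a base in which every filtered family has a cluster point. If $X$ is regular, then $X$ is subcompact.
\end{theorem}

A compact Hausdorff space is core compact and well-filtered, and all its subspaces are regular. So the first of de Groot's problems has a positive answer.

\begin{theorem}\label{cech}
Every \v{C}ech-complete space is subcompact.
\end{theorem}

In particular, this settles the special case singled out in \cite{FTY}.

\begin{corollary}
If $K$ is a compact Hausdorff space and $A\subseteq K$ is countable, then $K\setminus A$ is subcompact.
\end{corollary}

The ambient space in Theorem \ref{main} need not be Hausdorff. Taking it to be a Scott space, we get the next corollary.

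\begin{corollary}\label{maxGdelta}
Let $P$ be a domain. If $\Max(P)$ is regular and is a $G_\delta$ subset of $\Sigma P$, then $\Max(P)$ is subcompact.
\end{corollary}

\section{$G_\delta$ subspaces of subcompact spaces}

In this section, we determine the $G_\delta$ subspaces of subcompact spaces and solve the second problem. We use the description of domain representability by triples, which is due to Fleissner and Yengulalp \cite{FY}.

For a transitive relation $\prec$ on a set $Q$, a nonempty set $D\subseteq Q$ is \emph{$\prec$-directed} if for all $p_1,p_2\in D$ there is $q\in D$ with $p_1\prec q$ and $p_2\prec q$. We write $p\preceq q$ if $p\prec q$ or $p=q$.

\begin{definition}[cf. \cite{FY}]\label{system}
A \emph{representing system} for a space $X$ is a triple $(Q,\prec,B)$, where $\prec$ is a transitive relation on $Q$ and each $B(q)$, $q\in Q$, is a nonempty open subset of $X$, such that:
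\begin{enumerate}
\item[(Q1)] $\{B(q) : q\in Q\}$ is a base of $X$;
\item[(Q2)] $p\prec q$ implies $B(q)\subseteq B(p)$;
\item[(Q3)] $Q_x=\{q\in Q : x\in B(q)\}$ is $\prec$-directed for every $x\in X$;
\item[(Q4)] $\bigcap_{q\in D}B(q)\neq\emptyset$ for every $\prec$-directed set $D\subseteq Q$.
\end{enumerate}
\end{definition}

\begin{remark}\label{reflexive}
The conclusion of (Q4) also holds for every $\preceq$-directed set $D$. If each $p\in D$ satisfies $p\prec q$ for some $q\in D$, then $D$ is $\prec$-directed. Otherwise, take $p\in D$ for which there is no such $q$. Then $r\preceq p$ for all $r\in D$, and so $\bigcap_{r\in D}B(r)=B(p)\neq\emptyset$.
\end{remark}

\begin{lemma}[\cite{FY}]\label{domain-system}
Every domain representable space has a representing system.
\end{lemma}

\begin{proof}
Let $X=\Max(P)$ for a domain $P$. Put $B(p)=\{x\in X : p\ll_P x\}$ and $Q=\{p\in P : B(p)\neq\emptyset\}$, and let $\prec$ be the restriction of $\ll_P$ to $Q$. Conditions (Q1) and (Q2) are clear, and (Q3) follows from continuity and interpolation. If $D$ is $\prec$-directed, choose a maximal element $x\geq\bigvee D$. For $p\in D$ there is $q\in D$ with $p\ll_P q\leq x$, so $x\in B(p)$. This proves (Q4).
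\end{proof}

An inclusion $B(q)\subseteq B(p)$ need not imply $p\preceq q$, so the sets $B(q)$ need not witness subcompactness. In the next two propositions we enlarge the space until the relation $\preceq$ can be recovered from inclusions between basic open sets. This resembles the coding of earlier moves in topological games (cf. \cite{Debs, GT}).

\begin{proposition}\label{embedding}
Let $X$ be a regular space with a representing system $(Q,\prec,B)$. Then $X$ is a closed $G_\delta$ subspace of a subcompact space $Z$. If all the sets $B(q)$ are clopen, then $Z$ can be taken zero-dimensional.
\end{proposition}

\begin{proof}
Let $Z$ be the disjoint union of $X$ and $Q\times\omega$. For $p\in Q$ and $n<\omega$, put
$$N(p,n)=B(p)\cup\{(q,m)\in Q\times\omega : p\preceq q \mbox{ and } n\leq m\}.$$
By (Q2), transitivity and the fact that $(q,m)\in N(q,m)$, we have
\begin{equation}\label{inclusion}
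N(q,m)\subseteq N(p,n)\quad\Longleftrightarrow\quad p\preceq q\mbox{ and }n\leq m.
\end{equation}
Let $\mathcal N$ consist of all sets $N(p,n)$ and all singletons of points of $Q\times\omega$. By (Q3) and \eqref{inclusion}, $\mathcal N$ is a base for a topology on $Z$. By (Q1), this topology induces the given topology on $X$.

{Claim 1:} $X$ is a closed $G_\delta$ subset of $Z$, and $Z$ is $T_1$.

The points of $Q\times\omega$ are isolated, so $X$ is closed. Since $X$ is $T_1$, its points are closed in $Z$. The sets $Z_n=X\cup\{(q,m) : m\geq n\}=\bigcup_{p\in Q}N(p,n)$ are open, and their intersection is $X$. A point $(q,m)$ is closed, because its complement is the union of $Z_{m+1}$ and a set of isolated points.

{Claim 2:} $\cl_Z N(q,n)\subseteq N(q,n)\cup\cl_X B(q)$.

Only points of $X$ have to be considered. Let $x\in X\setminus\cl_X B(q)$, and choose $p\in Q_x$ with $B(p)\cap B(q)=\emptyset$. A point $(r,m)\in N(p,0)\cap N(q,n)$ would give $\emptyset\neq B(r)\subseteq B(p)\cap B(q)$. So the neighborhood $N(p,0)$ of $x$ misses $N(q,n)$.

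{Claim 3:} $Z$ is regular.

The points of $Q\times\omega$ are clopen. Let $x\in X\cap N(p,n)$. By the regularity of $X$ and (Q1)--(Q3), there is $q\in Q_x$ with $p\prec q$ and $\cl_X B(q)\subseteq B(p)$. By \eqref{inclusion} and Claim 2, $x\in N(q,n)\subseteq\cl_Z N(q,n)\subseteq N(p,n)$.

{Claim 4:} Every filtered family $\mathcal F\subseteq\mathcal N$ has nonempty intersection.

If $\mathcal F$ contains a singleton, then its point lies in every member of $\mathcal F$. Otherwise, the set $D=\{p\in Q : N(p,n)\in\mathcal F\mbox{ for some }n\}$ is $\preceq$-directed by \eqref{inclusion}. By Remark \ref{reflexive}, $\emptyset\neq\bigcap_{p\in D}B(p)\subseteq\bigcap\mathcal F$.

Thus $Z$ is subcompact. If all the sets $B(q)$ are clopen, then by Claim 2 so are all members of $\mathcal N$.
\end{proof}

\begin{proposition}\label{product}
Let $X$ be a regular space with a representing system $(Q,\prec,B)$. Then the product of $X$ with the Cantor cube $2^Q$ is subcompact.
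\end{proposition}

\begin{proof}
For a function $\varphi$ from a finite subset of $Q$ to $2$, let $[\varphi]=\{y\in 2^Q : \varphi\subseteq y\}$. Call a pair $(q,\varphi)$ \emph{admissible} if $q\in\dom\varphi$, and $p\preceq q$ for every $p\in\dom\varphi$ with $B(q)\subseteq B(p)$. Let $\mathcal B$ consist of the sets $B(q)\times[\varphi]$ with $(q,\varphi)$ admissible.

{Claim 1:} $\mathcal B$ is a base of $X\times 2^Q$.

Let $(x,y)\in U\times[\varphi_0]$ with $U\in\mathcal O(X)$. By (Q1)--(Q3), there is $q\in Q_x$ such that $B(q)\subseteq U$ and $p\prec q$ for all $p\in Q_x\cap\dom\varphi_0$. Let $\varphi$ be the restriction of $y$ to $\dom\varphi_0\cup\{q\}$. If $p\in\dom\varphi_0$ and $B(q)\subseteq B(p)$, then $p\in Q_x$, and hence $p\prec q$. So $(q,\varphi)$ is admissible, and $(x,y)\in B(q)\times[\varphi]\subseteq U\times[\varphi_0]$.

{Claim 2:} Every filtered family $\mathcal F\subseteq\mathcal B$ has nonempty intersection.

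Write each $F\in\mathcal F$ as $B(q_F)\times[\varphi_F]$ with $(q_F,\varphi_F)$ admissible. If $G\subseteq F$ in $\mathcal F$, then $B(q_G)\subseteq B(q_F)$ and $\varphi_F\subseteq\varphi_G$. So $q_F\in\dom\varphi_G$, and admissibility gives $q_F\preceq q_G$. Hence $\{q_F : F\in\mathcal F\}$ is $\preceq$-directed, and by Remark \ref{reflexive} some $x$ belongs to every $B(q_F)$. The functions $\varphi_F$ are pairwise compatible, so they have a common extension $y\in 2^Q$. Then $(x,y)\in\bigcap\mathcal F$.

Since $X\times 2^Q$ is regular, it is subcompact.
\end{proof}

\begin{theorem}\label{characterization}
For a regular space $X$, the following conditions are equivalent:
\begin{enumerate}[\rm (1)]
\item $X$ is domain representable.
\item $X$ is a closed $G_\delta$ subspace of a subcompact space.
\item $X$ is a $G_\delta$ subspace of a subcompact space.
\item $X\times 2^\kappa$ is subcompact for some cardinal $\kappa$.
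\item $X$ is a retract of a subcompact space.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2): By Lemma \ref{domain-system} and Proposition \ref{embedding}.

(1) $\Rightarrow$ (4): By Lemma \ref{domain-system} and Proposition \ref{product}.

(2) $\Rightarrow$ (3) and (4) $\Rightarrow$ (5): Immediate.

(3) $\Rightarrow$ (1) and (5) $\Rightarrow$ (1): By Theorem \ref{known}.
\end{proof}

Fleissner and Yengulalp \cite{FY} extended a space of Debs \cite{Debs} to obtain a domain representable space that is not subcompact. The next example is a variant of their construction. We verify it in full, so that our answer to the second problem does not depend on any quoted result.

\begin{example}\label{debs}
Let $C=2^\omega$, and let $\Phi$ be the set of all functions from countable subsets of $C$ to $2$. Put
$$X=\{(t,a)\in C\times 2^{C} : a(t)=0\}.$$
For $s\in 2^{<\omega}$ and $f\in\Phi$, let $O(s,f)=\{(t,a)\in X : s\subseteq t\mbox{ and }f\subseteq a\}$. This set is nonempty, since some $t\supseteq s$ lies outside $\dom f$. The sets $O(s,f)$ form a base of clopen sets for a Hausdorff topology on $X$.

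{Claim 1:} $X$ has a representing system $(Q,\prec,B)$ with $|Q|=\mathfrak c$ and all $B(q)$ clopen.

Let $Q$ consist of all triples $(s,f,E)$, where $s\in 2^{<\omega}$, $f\in\Phi$, and $E$ is a finite set of mappings $\omega\longrightarrow C$ whose ranges have union $f^{-1}(1)$. Then $|Q|=\mathfrak c$. Put $B(s,f,E)=O(s,f)$. Define $(s,f,E)\prec(s',f',E')$ iff
$$s\subsetneq s',\quad f\subseteq f',\quad E\subseteq E',\quad\mbox{and}\quad s'\not\subseteq e(i)\mbox{ for all }e\in E\mbox{ and }i\leq|s|.$$
This relation is transitive, and (Q1) and (Q2) hold.

For (Q3), let $(s_1,f_1,E_1)$ and $(s_2,f_2,E_2)$ belong to $Q_{(t,a)}$. For $e\in E_1\cup E_2$ and $i<\omega$ we have $a(e(i))=1$, so $e(i)\neq t$. Hence for all large $n$ the triple $(t\res n,f_1\cup f_2,E_1\cup E_2)$ is a common $\prec$-successor in $Q_{(t,a)}$.

For (Q4), let $D$ be $\prec$-directed. The union of the first components of its members is a point $t\in C$, and the union of the second components is a function $g$. Suppose that $t\in\dom g$ and $g(t)=1$. Then $t=e(i)$ for some $(s,f,E)\in D$, $e\in E$ and $i<\omega$. Choose $(s,f,E)\prec(s',f',E')\prec(s'',f'',E'')$ in $D$ with $|s'|\geq i$. Since $e\in E'$, we get $s''\not\subseteq e(i)=t$, a contradiction. So if $a\in 2^C$ extends $g$ by zeros, then $(t,a)\in X$, and this point lies in $B(q)$ for every $q\in D$.

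{Claim 2:} $X$ is not subcompact.

Let $\mathcal B$ be any base of $X$. For $s\subseteq s'$ in $2^{<\omega}$, call $f\in\Phi$ \emph{good for} $(s,s')$ if there are $U\in\mathcal B$ and $f'\in\Phi$ with
$$f\subseteq f'\quad\mbox{and}\quad O(s',f')\subseteq U\subseteq O(s,f).$$
If $f$ is not good for $(s,s')$, then no extension of $f$ is. Enumerate the countably many pairs $(s,s')$ and build an increasing sequence in $\Phi$: at each step pass to an extension that is not good for the current pair if there is one, and otherwise make no change. The union $h\in\Phi$ of this sequence has the following property: if $h$ is good for a pair, then every extension of $h$ in $\Phi$ is good for that pair.

For every $s$ there is $s'\supseteq s$ such that $h$ is good for $(s,s')$. To see this, take $U\in\mathcal B$ with $U\subseteq O(s,h)$. Any point of $U$ has a neighborhood $O(s',f')\subseteq U$ with $s'\supseteq s$ and $f'\supseteq h$.

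Let $\dom h\subseteq\{u_k : k<\omega\}\subseteq C$. Choose $s_0\subseteq s_0'\subsetneq s_1\subseteq s_1'\subsetneq\cdots$ so that $h$ is good for $(s_k,s_k')$ and $s_{k+1}\not\subseteq u_k$ for every $k$. Then $t=\bigcup_k s_k$ is not in $\dom h$. Put $f_0=h\cup\{(t,1)\}$. By the property of $h$, we can recursively choose $U_k\in\mathcal B$ and $f_{k+1}\supseteq f_k$ in $\Phi$ with
$$O(s_k',f_{k+1})\subseteq U_k\subseteq O(s_k,f_k).$$
Then $\overline{U_{k+1}}\subseteq O(s_{k+1},f_{k+1})\subseteq O(s_k',f_{k+1})\subseteq U_k$, so $\{U_k : k<\omega\}$ is a regular filter base in $\mathcal B$. A point of its intersection would have the form $(t,a)$ with $a(t)=f_0(t)=1$, and $X$ has no such point. Thus no base of $X$ witnesses subcompactness.
\end{example}

By Proposition \ref{embedding}, Proposition \ref{product} and Example \ref{debs}, the second of de Groot's problems has a negative answer.

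\begin{theorem}\label{negative}
There is a zero-dimensional Hausdorff space $X$ with the following properties:
\begin{enumerate}[\rm (1)]
\item $X$ is not subcompact.
\item $X$ is a closed $G_\delta$ subspace of a zero-dimensional subcompact space.
\item $X\times 2^{\mathfrak c}$ is subcompact.
\end{enumerate}
\end{theorem}

The projection $X\times 2^{\mathfrak c}\longrightarrow X$ is open and perfect, and it has a continuous section. This gives our last result.

\begin{corollary}
Among Tychonoff spaces, subcompactness is not preserved by closed $G_\delta$ subspaces, by retracts, by factors of products, or by open perfect mappings.
\end{corollary}

\section{Conclusion}

We have shown that the two problems of de Groot have opposite answers. Every \v{C}ech-complete space is subcompact. The same holds for every regular $G_\delta$ subspace of a core compact well-filtered space and for every regular partition-complete space. In the core compact well-filtered setting, the decreasing $\ll$-sequences of \cite{XSXZ} supply the cluster points, and the base of topped open sets ensures that each filtered family determines such a sequence. In contrast, the $G_\delta$ subspaces of subcompact spaces are exactly the regular domain representable spaces, and these need not be subcompact.

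In Proposition \ref{embedding} the space $X$ is nowhere dense in $Z$, and the space of Example \ref{debs} is not first countable. Our results therefore do not decide the following two restricted forms of the second problem.

\begin{question}
Is every dense $G_\delta$ subspace of a subcompact space subcompact?
\end{question}

\begin{question}
Is every $G_\delta$ subspace of a first countable subcompact space subcompact?
\end{question}

\begin{thebibliography}{99}

\bibitem{BL-2006} H. Bennett, D. Lutzer, Domain-representable spaces, Fund. Math. 189 (2006) 255--268.
\bibitem{BL-2008} H. Bennett, D. Lutzer, Domain representability of certain complete spaces, Houston J. Math. 34 (2008) 753--772.
\bibitem{BL-survey} H. Bennett, D. Lutzer, Strong completeness properties in topology, Questions Answers Gen. Topology 27 (2009) 107--124.
\bibitem{dBGJL} M. de Brecht, J. Goubault-Larrecq, X. Jia, Z. Lyu, Domain-complete and LCS-complete spaces, Electron. Notes Theor. Comput. Sci. 345 (2019) 3--35.
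\bibitem{Debs} G. Debs, Strat\'egies gagnantes dans certains jeux topologiques, Fund. Math. 126 (1985) 93--105.
\bibitem{Engelking} R. Engelking, General Topology, Heldermann Verlag, Berlin, 1989.
\bibitem{FTY} W. Fleissner, V. Tkachuk, L. Yengulalp, Every scattered space is subcompact, Topol. Appl. 160 (2013) 1305--1312.
\bibitem{FY} W. Fleissner, L. Yengulalp, From subcompact to domain representable, Topol. Appl. 195 (2015) 174--195.
\bibitem{GT} F. Galvin, R. Telg\'arsky, Stationary strategies in topological games, Topol. Appl. 22 (1986) 51--69.
\bibitem{redbook} G. Gierz, K. Hofmann, K. Keimel, J. Lawson, M. Mislove, D. Scott, Continuous Lattices and Domains, Cambridge University Press, 2003.
\bibitem{deGroot} J. de Groot, Subcompactness and the Baire category theorem, Indag. Math. 25 (1963) 761--767.
\bibitem{LWX} J. Lawson, G. Wu, X. Xi, Well-filtered spaces, compactness, and the lower topology, Houston J. Math. 46 (2020) 283--294.
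\bibitem{Michael} E. Michael, A note on completely metrizable spaces, Proc. Amer. Math. Soc. 96 (1986) 513--522.
\bibitem{vMT} J. van Mill, V. Tkachuk, Every $k$-separable \v{C}ech-complete space is subcompact, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. 109 (2015) 65--71.
\bibitem{OV-mn} S. \"Onal, \c{C}. Vural, Every monotonically normal \v{C}ech-complete space is subcompact, Topol. Appl. 176 (2014) 35--42.
\bibitem{OV-retract} S. \"Onal, \c{C}. Vural, Domain representability of retracts, Topol. Appl. 194 (2015) 1--3.
\bibitem{TW} R. Telg\'arsky, H. Wicke, Complete exhaustive sieves and games, Proc. Amer. Math. Soc. 102 (1988) 737--744.
\bibitem{XSXZ} X. Xu, C. Shen, X. Xi, D. Zhao, On $T_0$ spaces determined by well-filtered spaces, Topol. Appl. 282 (2020) 107323.

\end{thebibliography}

\end{document}
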